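\documentclass[11pt]{article}
\usepackage[a4paper,total={160mm,245mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\ic}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Tr}{Tr}

\title{Critical Slowing Down of the $2d$ Worm Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

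\begin{document}
\maketitle

\begin{abstract}
We study the worm algorithm of Prokof'ev and Svistunov on the $L\times L$ torus. Simulations have left open whether its relaxation time exceeds one sweep of the lattice by a power of $L$ or only by logarithms. We prove that it is at least $cL^{2+\varepsilon}$ steps, so that the dynamic critical exponent is strictly positive. This holds for the critical Ising model, for the XY model in the whole Berezinskii--Kosterlitz--Thouless phase, and for dimers on the hexagonal lattice. We also prove that the ends of the worm separate subdiffusively, by a power, as observed numerically for dimers by Rakala, Damle and Dhar.

Both results come from one criterion: a straight motion of the worm leaves a trace that is exponentially unlikely in equilibrium. The bound on the separation also covers directed, non-backtracking worms.
\end{abstract}

\noindent{\it Key words and phrases.} Worm algorithm, dynamic critical exponent, self-interacting walk, subdiffusivity, Ising model, XY model, dimers, forward-backward martingales.

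\section{Introduction and main results}

The worm algorithm is a Markov chain that samples loop configurations by creating two loose ends, or \emph{defects}, and letting them wander until they meet again. For the Ising model on the $L\times L$ torus, a state is a set $n$ of edges with at most two vertices of odd degree. One picks a defect $x$ and a neighbour $x'$, proposes
\[
n\longrightarrow n\,\triangle\,\{xx'\},
\]
and accepts by the Metropolis rule. Each defect is thus a self-interacting walk, which rewrites the environment that sets its own jump probabilities. A sweep of the lattice is $L^2$ steps, and the dynamic critical exponent $z$ is defined by
\[
\trel\approx L^{2+z},
\]
where $\trel$ is the inverse spectral gap at the critical point. We prove that $z>0$.

The algorithm was introduced for classical models in \cite{PS01}. For the planar Ising and XY models, the autocorrelation times measured there, in sweeps, are fitted by $\tau_0+c\log L$, although a small power is not excluded. Deng, Garoni and Sokal \cite{DGS07} simulated the Ising case up to $L=2048$. They found $z\approx0.379$ or $z\approx0.338$, depending on the fit, but reported that growth like $\log^2L$, and hence $z=0$, is also conceivable. For planar dimer models, Rakala, Damle and Dhar \cite{RDD21} found numerically that the head of the worm is subdiffusive. The same has been observed for a defect in square ice \cite{CHM25}.

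On the rigorous side, polynomial upper bounds are available for the Ising worm \cite{CGHT16} and for the corresponding chain on matchings \cite{JS89,KRS96}. The best lower bound we know of is the variational inequality $z\geqslant\alpha/\nu$ of \cite{DGS07}, an analogue of the Li--Sokal bound \cite{LS89}. For the planar Ising model the specific heat exponent $\alpha$ vanishes, and this argument gives only a logarithm.

The obstacle to doing better is the memory of the environment. If the edges were always in equilibrium given the defects, their separation would be a random walk in a logarithmic potential, which one expects to cross the torus in time $L^2$. To beat $L^2$ by following the defects, one must therefore use that edges change only when a defect crosses them.

\subsection{The models and the main theorems}\label{sec:models}

Let $L\geqslant20$. We work on the flat torus $\bbR^2/L\Lambda$ with its Euclidean distance. For the square lattice $\Lambda=\bbZ^2$. For the hexagonal lattice $\Lambda$ is its lattice of translations, scaled to have unit spacing, and one family of edges is vertical. All edges have length at most one.

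A configuration $n$ has a weight $W(n)$ and is either \emph{closed}, with no defects, or \emph{open}, with two.
\begin{itemize}
\item \emph{Critical Ising model.} Here $n$ is a set of edges of the square lattice, the defects are its odd vertices, and $W(n)=(\sqrt2-1)^{|n|}$. We view $n$ as a current modulo $2$.
\item \emph{XY model at $\beta>0$.} Here $n$ is an integer-valued antisymmetric function on the oriented edges of the square lattice. Its divergence is $0$, or $\delta_x-\delta_y$ with $x,y$ the defects. The weight is $W(n)=\prod_eI_{n(e)}(\beta)$, where $I_m$ is the modified Bessel function.
\item \emph{Dimers.} Here $n$ is a matching of the hexagonal lattice, the defects are its unmatched vertices, and $W(n)=1$. We view each dimer as a unit current from its black end to its white end.
\end{itemize}
Let $Z$ be the total weight of the closed configurations, and let $\calC_{xy}$ be the set of configurations with defects $\{x,y\}$. We write $\sep(n)$ for the distance between the defects, with $\sep(n)=0$ if $n$ is closed. The unit current along a lattice path $\gamma$ is $[\gamma]$.

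We call $n$ and $n'$ \emph{adjacent} if they both have separation at most $2$, or if they have defects $\{x,y\}$ and $\{x',y\}$ and $n'-n=\pm[\gamma]$ for a path $\gamma$ of at most two edges from $x$ to $x'$. The path may be empty. In either case $|\sep(n)-\sep(n')|\leqslant2$.

\begin{definition}[Worm chain]\label{def:worm}
Let $a\geqslant2$. A \emph{worm chain with parameter $a$} is a Markov kernel $P$ on a countable set $\Omega$, reversible for a probability measure $\pi$, together with a map $\omega\mapsto n(\omega)$ to configurations, such that:
\begin{enumerate}
\item $P(\omega,\omega')>0$ only if $n(\omega)$ and $n(\omega')$ are adjacent.
\item Under $\pi$, the law of $n(\omega)$ is proportional to the measure that gives mass $L^2W(n)$ to closed $n$ and $F(n)W(n)$ to open $n$, for some $F$ with
\[
(2+\sep(n))^{-a}\leqslant F(n)\leqslant(2+\sep(n))^{a}.
\]
\end{enumerate}
We write $\Omega_0$ for the set of states with closed configuration, and $\bbP_0$ for the law of the chain started from $\pi(\,\cdot\mid\Omega_0)$.
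\end{definition}

\begin{remark}
The factor $L^2$ counts the positions of two coinciding ends. The state $\omega$ may record this position, labels of the defects, or edge multiplicities. The Ising and XY algorithms of \cite{PS01} and the algorithm simulated in \cite{DGS07} are worm chains with constant $F$. One may move one end or both, exchange them, and relocate them when they meet.
\end{remark}

For the XY model, let $\beta_{\rm BKT}$ be the supremum of those $\beta$ at which the two-point function decays exponentially. It is finite by \cite{FS81}.

\begin{theorem}\label{thm:slow}
Consider the critical Ising model, the XY model with $\beta\geqslant\beta_{\rm BKT}$, or the dimer model. For every $a$ there are $\varepsilon,c>0$ such that, for all $L$, every worm chain with parameter $a$ satisfies
\[
\trel\geqslant cL^{2+\varepsilon}.
\]
\end{theorem}

In particular, the relaxation time in sweeps is not polylogarithmic, and the inequality $z\geqslant\alpha/\nu$ is strict for the planar Ising model. We deduce the theorem from a bound on the motion of the defects that is uniform in the volume. A more general statement is Theorem \ref{thm:general}.

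\begin{theorem}\label{thm:sub}
Consider any of the three models. For every $a$ and every $p>0$ there are $\varepsilon\in(0,1)$ and $C<\infty$ such that, for all $L$, all $1\leqslant R\leqslant L/4$ and every worm chain with parameter $a$,
\begin{equation}\label{eq:sub}
\bbP_0\Big(\max_{t\leqslant R^{2+\varepsilon}}\sep(\omega_t)\geqslant R\Big)\leqslant CR^{-p}.
\end{equation}
With the $\varepsilon$ corresponding to $p=4$, one has for all $L$ and all $T\geqslant1$
\begin{equation}\label{eq:msd}
\bbE_0\Big[\max_{t\leqslant T}\sep(\omega_t)^2\Big]\leqslant CT^{2/(2+\varepsilon)}.
\end{equation}
\end{theorem}

\begin{remark}
Our $\varepsilon$ is very small, and we do not determine the value of $z$. Theorem \ref{thm:slow} concerns the slowest mode, that is, the exponent $z_{\exp}$ of \cite{DGS07}. It makes no claim about the integrated autocorrelation time of a particular observable such as the energy. Updates away from the defects, such as plaquette flips while the worm is long, are excluded by Definition \ref{def:worm}.
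\end{remark}

\subsection{The trace of a straight motion}

The model enters the proof of Theorem \ref{thm:sub} through one static property. Let $S$ be a line segment in the torus, of any direction and of length $\ell\leqslant L/100$. Let $D(S)$ be the open disc of radius $\ell$ about its midpoint, and let $(\xi_S,\zeta_S)$ be the coordinates along and across $S$, centred at the midpoint. A lattice path \emph{$M$-follows} $S$ if it lies in the rectangle
\[
|\xi_S|\leqslant20\ell,\qquad|\zeta_S|\leqslant\ell/M,
\]
and has one end in $\{\xi_S\leqslant-\ell\}$ and the other in $\{\xi_S\geqslant\ell\}$. The path may be arbitrarily long and need not be simple.

\begin{assumption}\label{ass}
There are $c_0,C_0,M_0>0$ and, for each integer $M\geqslant M_0$, a length $\ell_0(M)$, all independent of $L$, with the following property. To each segment $S$ of length in $[\ell_0(M),L/100]$ one can attach a set $B(S)$ of configurations, depending on $M$, such that:
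\begin{enumerate}
\item[(i)] Suppose that $n,n'$ have no defect in $D(S)$, and that $n'-n=\pm[\gamma]$ on the edges meeting $D(S)$, where $\gamma$ $M$-follows $S$. Then $n\in B(S)$ or $n'\in B(S)$.
\item[(ii)] If $k\geqslant0$ and the discs $D(S_1),\dots,D(S_k)$ are disjoint and contain neither $x$ nor $y$, then
\[
W\big(\calC_{xy}\cap B(S_1)\cap\dots\cap B(S_k)\big)\leqslant C_0Ze^{-c_0Mk}.
\]
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:verify}
The three models of Section \ref{sec:models} satisfy Assumption \ref{ass}.
\end{theorem}

Under this assumption, a worm that avoids rare configurations has to bend on many scales. It then needs $R^{1+\varepsilon}$ steps to reach separation $R$, and a reversible chain takes roughly the square of this time.

This plan has a known counterpart in a frozen environment. Aizenman and Burchard \cite{AB99} showed that curves with few straight runs are tortuous. Damron, Hanson and Sosoe \cite{DHS13} combined this with the Carne--Varopoulos bound \cite{Car85,Var85} to obtain subdiffusivity on percolation clusters, a phenomenon first proved by Kesten \cite{Kes86}. In our setting no fixed graph confines the walker, and straight runs on different scales leave their traces at different times. The new step is Lemma \ref{lem:straight}, which makes these traces visible in a single configuration.

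\paragraph{Structure of the paper.} Section \ref{sec:background} introduces directed worms and a martingale estimate. Section \ref{sec:tort} contains the geometric argument. In Section \ref{sec:dyn} we combine the two and obtain Theorems \ref{thm:slow} and \ref{thm:sub} from Theorem \ref{thm:verify}, which is proved in Section \ref{sec:verify}. Two auxiliary lemmas are proved in the appendix.

\section{Background}\label{sec:background}

Constants $c,C>0$ may change from line to line and never depend on $L$ or $R$. We identify a set of configurations with its preimage in $\Omega$.

\subsection{Directed worms}

In practice a worm often remembers its last step in order not to undo it \cite{SS02,RDD21}. Our proof allows for this.

\begin{definition}[Directed worm]\label{def:dir}
Let $P$ be a worm chain with parameter $a$. For each $\omega$, let $U_\omega$ be a Markov kernel on $\{\omega':P(\omega,\omega')>0\}$ that is reversible for $P(\omega,\cdot)$ and satisfies
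\[
\|(I+U_\omega)^{-1}\|_{\ell^\infty\to\ell^\infty}\leqslant a.
\]
The \emph{directed worm} draws $\omega_1$ from $P(\omega_0,\cdot)$, and $\omega_{t+1}$ from $U_{\omega_t}(\omega_{t-1},\cdot)$ for $t\geqslant1$.
\end{definition}

The choice $U_\omega(\omega',\cdot)=P(\omega,\cdot)$ gives back the chain $P$. It is admissible because then $(I+U_\omega)^{-1}=I-\frac12U_\omega$. For the non-backtracking worm on hexagonal dimers, the head has three available moves and picks uniformly one of the two that do not reverse its last move. The norm is then $5/2$, and one can take $a=3$.

Let $\bbP_\pi$ be the law of the directed worm with $\omega_0\sim\pi$. The function $\mu(\omega,\omega')=\pi(\omega)P(\omega,\omega')$ is symmetric, and reversibility of $U_{\omega_s}$ gives
\[
\mu(\omega_{s-1},\omega_s)\,U_{\omega_s}(\omega_{s-1},\omega_{s+1})=\mu(\omega_s,\omega_{s+1})\,U_{\omega_s}(\omega_{s+1},\omega_{s-1}).
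\]
Applying this for $s=1,\dots,t-1$ shows that $(\omega_0,\dots,\omega_t)$ and $(\omega_t,\dots,\omega_0)$ have the same law under $\bbP_\pi$. In particular $\omega_t\sim\pi$ for every $t$.

\subsection{Forward and backward martingales}

The next bound is of Carne--Varopoulos type. Its proof adapts the decomposition of Lyons and Zheng \cite{LZ88} to one step of memory.

\begin{proposition}\label{prp:fb}
Let $g(\omega,\omega')=-g(\omega',\omega)$, with $|g(\omega,\omega')|\leqslant1$ whenever $P(\omega,\omega')>0$. Then for all $A,A'\subset\Omega$, $t\geqslant1$ and $d\geqslant2$,
\[
\bbP_\pi\Big(\omega_0\in A,\ \omega_t\in A',\ \sum_{s=1}^tg(\omega_{s-1},\omega_s)\geqslant d\Big)\leqslant\big(\pi(A)+\pi(A')\big)\,e^{-d^2/(32a^2t)}.
\]
\end{proposition}

\begin{proof}
The event is empty if $t=1$, so let $t\geqslant2$. Put $u_\omega=(I+U_\omega)^{-1}g(\omega,\cdot)$, so that $|u_\omega|\leqslant a$. With $u=u_{\omega_s}$ and $U=U_{\omega_s}$, antisymmetry gives
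\[
g(\omega_{s-1},\omega_s)+g(\omega_s,\omega_{s+1})=\big[u(\omega_{s+1})-Uu(\omega_{s-1})\big]-\big[u(\omega_{s-1})-Uu(\omega_{s+1})\big].
\]
Let $N$ and $N^*$ be the sums of the first and second brackets over $1\leqslant s\leqslant t-1$. Given $\omega_0$, the variable $N$ is a sum of martingale differences bounded by $2a$. By time reversal, so is $N^*$ given $\omega_t$.

On the event in question $N-N^*\geqslant2d-2\geqslant d$. The event is therefore contained in
\[
\{\omega_0\in A,\ N\geqslant d/2\}\cup\{\omega_t\in A',\ N^*\leqslant-d/2\},
\]
and we apply Azuma's inequality to each part.
\end{proof}

\section{Tortuosity of the worm}\label{sec:tort}

Throughout this section we suppose that Assumption \ref{ass} holds. Our aim is the following statement, which involves no transition probabilities.

\begin{theorem}\label{thm:tort}
For every $q>0$ there are $\varepsilon\in(0,1)$ and $c,C,R_0>0$ with the following property. For $R_0\leqslant R\leqslant L/4$ there is a set $\calB$ of open configurations, all of separation at most $R+2$, such that:
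\begin{enumerate}
\item[(a)] $W(\calB)\leqslant CL^2ZR^{2-q}$.
\item[(b)] If $n_0,\dots,n_T\notin\calB$ are successively adjacent, $n_0$ is closed and $\sep(n_T)\geqslant R$, then $T\geqslant cR^{1+\varepsilon}$.
\end{enumerate}
\end{theorem}

\subsection{The exceptional configurations}

Fix an integer $M\geqslant\max(M_0,10)$ so large that $\lambda:=900M^2$ satisfies
\begin{equation}\label{eq:M}
2(5\lambda)^4e^{-c_0M/4}\leqslant\lambda^{-q}.
\end{equation}
Put $r_0=\max(\ell_0(M),2)$, $r_j=r_0\lambda^j$ and $R_0=20r_1$. Let $k\geqslant1$ be the largest integer with $r_k\leqslant R/20$, so that $\lambda^k\geqslant cR$. For $1\leqslant j\leqslant k$, fix a maximal $r_{j-1}$-separated subset $\mathcal N_j$ of the torus.

\begin{definition}
Let $x$ be a defect of $n$. The scale $j\in\{1,\dots,k\}$ is \emph{bad} for $(n,x)$ if $n\in B(S)$ for some segment $S$ with endpoints in $\mathcal N_j$, with length in $[r_j/9,r_j/7]$, and with
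\begin{equation}\label{eq:annulus}
D(S)\subset\{v:r_j/20\leqslant|v-x|\leqslant2r_j\}.
\end{equation}
The set $\calB$ consists of the configurations with $R/2\leqslant\sep(n)\leqslant R+2$ in which some defect has more than $k/4$ bad scales.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:tort}(a)]
There are at most $CL^2R^2$ choices for the defect $x$ and the other defect $y$, and at most $2^k$ choices for the set of bad scales. A disc of radius $2r_j$ contains at most $(4\lambda+1)^2$ points of $\mathcal N_j$, so there are at most $(5\lambda)^4$ choices of segment for each bad scale.

The annuli \eqref{eq:annulus} are disjoint for different $j$. They do not contain $x$, and they do not contain $y$ because $2r_k<R/2$. Assumption \ref{ass}(ii) and \eqref{eq:M} give
\[
W(\calB)\leqslant CL^2R^2\,2^k(5\lambda)^{4k}\,Ze^{-c_0Mk/4}\leqslant CL^2R^2Z\lambda^{-qk}\leqslant CL^2ZR^{2-q}.\qedhere
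\]
\end{proof}

\subsection{Paths that avoid the exceptional set}

Let $n_0,\dots,n_T$ be as in part (b). We may assume that $T$ is the first time at which the separation is at least $R$. Let $[T_0,T]$ be the longest final interval on which the separation is at least $R/2$. On this interval it lies in $[R/2,R+2]$, and we can follow each defect individually.

Since $\sep(n_{T_0})\leqslant R/2+2$, one of the two defects is displaced by at least $R/4-1\geqslant r_k$. Let $x(t)$, $t\in[T_0,T]$, be its trajectory. Between integer times we interpolate along the lattice path of the step, with speed at most $2$.

Each step of this defect adds to $n$ the unit current along its path, always with the same sign. Indeed, there is no sign for the Ising model. In the other models the sign is forced by the type of the defect (source or sink, black or white), and a step preserves the type.

\paragraph{The tree of arcs.} A \emph{$j$-arc} is a real interval $[s,s']\subset[T_0,T]$ such that $s'$ is the first time after $s$ with $|x(s')-x(s)|=r_j$. For $j\geqslant1$, its \emph{children} are the successive $(j-1)$-arcs $[s,s_1],[s_1,s_2],\dots$ that fit inside $[s,s']$. The remainder after the last child has displacement less than $r_{j-1}$, so there are at least $\lambda$ children.

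A child of a $j$-arc is \emph{marked} if scale $j$ is bad for $(n_t,x(t))$ at \emph{every} integer time $t$ in the child.

\begin{lemma}\label{lem:straight}
Let $1\leqslant j\leqslant k$. If a $j$-arc has exactly $\lambda$ children, then at least $\lambda/2$ of them are marked.
\end{lemma}

\begin{proof}
Write $r=r_j$ and $\delta=r_{j-1}=r/\lambda$. Choose coordinates $(\xi,\zeta)$ in which the arc starts at $(0,0)$ and ends at $(r,0)$.

\emph{The arc is nearly straight.} A point visited during the $i$-th child is within $i\delta$ of the start and within $(\lambda-i+3)\delta$ of the end. Its coordinates therefore satisfy $(i-3)\delta\leqslant\xi\leqslant i\delta$ and
\[
\zeta^2\leqslant\big(i^2-(i-3)_+^2\big)\delta^2\leqslant6\lambda\delta^2,\qquad\text{so that}\qquad|\zeta|\leqslant\frac r{12M}.
\]

\emph{Choice of a segment.} Let $t,t'$ be integer times in the children $i$ and $i'$, where $i'-i\geqslant\lambda/2$. The $\xi$-coordinates of $x(t)$ and $x(t')$ differ by at least $r/2-3\delta\geqslant0.49r$. Let $\xi_0$ be their mean, and let $S$ join two points of $\mathcal N_j$ that are within $\delta$ of $(\xi_0\pm r/16,0)$.

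The length $\ell$ of $S$ lies in $[r/9,r/7]$. Its midpoint is within $\delta$ of $(\xi_0,0)$, and its angle with the $\xi$-axis is at most $19/\lambda$. The arc stays within $2r$ of the midpoint, so along the arc $(\xi_S,\zeta_S)$ differs from $(\xi-\xi_0,\zeta)$ by at most $40\delta$. Thus along the arc
\[
|\xi_S|\leqslant2r\leqslant20\ell,\qquad|\zeta_S|\leqslant\frac r{12M}+\frac{40r}{900M^2}\leqslant\frac r{9M}\leqslant\frac\ell M.
\]
Moreover $\xi_S\leqslant-0.24r$ at $x(t)$ and $\xi_S\geqslant0.24r$ at $x(t')$. Hence the path $\gamma=x|_{[t,t']}$ $M$-follows $S$, and \eqref{eq:annulus} holds for both $x=x(t)$ and $x=x(t')$.

\emph{One of the two times is bad.} At every integer time in $[t,t']$, the disc $D(S)$ is within $4r\leqslant R/5$ of our defect. The other defect therefore stays at distance at least $3R/10$ from $D(S)$, and its steps change no edge meeting $D(S)$. On these edges $n_{t'}-n_t=\pm[\gamma]$. By Assumption \ref{ass}(i), scale $j$ is bad at time $t$ or at time $t'$.

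Since $t$ and $t'$ were arbitrary, the children $i$ and $i'$ cannot both be unmarked. The indices of unmarked children thus differ by less than $\lambda/2$. As $\lambda$ is even, there are at most $\lambda/2$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tort}(b)]
Consider the $k$-arc starting at $T_0$ and its tree of descendants, whose leaves are $0$-arcs. Give each marked child the weight $\rho=1+2/\lambda$ and each unmarked child the weight $1$. The children of any $j$-arc with $j\geqslant1$ have total weight at least $\lambda+1$: either there are at least $\lambda+1$ of them, or Lemma \ref{lem:straight} applies. By induction,
\[
\sum_{\text{leaves }I}\rho^{m(I)}\geqslant(\lambda+1)^k,
\]
where $m(I)$ is the number of marked arcs on the branch ending with $I$.

A leaf lasts at least $r_0/2\geqslant1$, so it contains an integer time $t$. At this time $(n_t,x(t))$ has at least $m(I)$ bad scales. Since $n_t\notin\calB$, we get $m(I)\leqslant k/4$. The leaves have disjoint interiors and $\rho\leqslant(1+1/\lambda)^2$, so
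\[
T\geqslant\#\{\text{leaves}\}\geqslant(\lambda+1)^k\rho^{-k/4}\geqslant\lambda^k(1+1/\lambda)^{k/2}.
\]
The right hand side equals $\lambda^{k(1+\varepsilon)}\geqslant cR^{1+\varepsilon}$, where $\varepsilon=\log(1+1/\lambda)/(2\log\lambda)$.
\end{proof}

\section{Subdiffusivity and slow relaxation}\label{sec:dyn}

\subsection{Subdiffusivity}

Together with Theorem \ref{thm:verify}, the next result implies Theorem \ref{thm:sub}.

\begin{theorem}\label{thm:general}
Under Assumption \ref{ass}, the bounds \eqref{eq:sub} and \eqref{eq:msd} hold for every directed worm with parameter $a$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:tort} with $q=p+a+5$, and let $d_*=cR^{1+\varepsilon}$ be the lower bound in part (b). By enlarging $C$ in \eqref{eq:sub}, we may assume that $R\geqslant R_0$ and $d_*\geqslant2$. Put $A'=\{\sep\leqslant R+2\}$. The case $k=0$ of Assumption \ref{ass}(ii) says that $W(\calC_{xy})\leqslant C_0Z$. Hence Definition \ref{def:worm} gives
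\[
\pi(A')\leqslant CR^{a+2}\pi(\Omega_0),\qquad\pi(\calB)\leqslant CR^{a+2-q}\pi(\Omega_0).
\]

For $n\notin\calB$, let $d(n)$ be the minimum of $d_*$ and the distance from $n$ to the closed configurations in the adjacency graph with $\calB$ removed. Define
\[
g(\omega,\omega')=\big(d(n(\omega'))-d(n(\omega))\big)\,\ic\{\omega,\omega'\notin\calB\}.
\]
This function satisfies the hypotheses of Proposition \ref{prp:fb}.

Suppose that the worm starts in $\Omega_0$, first reaches separation at least $R$ at time $t$, and avoids $\calB$ up to and including that time. Then $\omega_t\in A'$, and the sum of $g$ along the trajectory is $d(n(\omega_t))=d_*$ by Theorem \ref{thm:tort}(b). A union bound over $1\leqslant t\leqslant T:=R^{2+\varepsilon}$ now gives
\begin{align*}
\bbP_0\Big(\max_{t\leqslant T}\sep(\omega_t)\geqslant R\Big)
&\leqslant T\,\frac{\pi(\calB)}{\pi(\Omega_0)}+T\,\frac{\pi(\Omega_0)+\pi(A')}{\pi(\Omega_0)}\,e^{-d_*^2/(32a^2T)}\\
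&\leqslant CR^{a+5-q}+CR^{a+5}e^{-cR^\varepsilon}.
\end{align*}
This proves \eqref{eq:sub}.

For \eqref{eq:msd}, take $p=4$ and $R=T^{1/(2+\varepsilon)}$. If $R>L/4$, the separation never exceeds $4R$. Otherwise it never exceeds $2T\leqslant2R^3$, and the expectation is at most $R^2+CR^6R^{-4}$.
\end{proof}

\subsection{The relaxation time}

To bound the spectral gap, we need to know that long worms are not too rare in equilibrium. The following lemma is proved in Appendix \ref{app:far}.

\begin{lemma}\label{lem:far}
In the three cases of Theorem \ref{thm:slow}, one has $W(\sep\geqslant L/4)\geqslant cL^2Z$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Since $\trel\geqslant1/2$, we may assume that $L$ is large. Let $A=\{\sep\geqslant L/4\}$. The bound $W(\calC_{xy})\leqslant C_0Z$ and Lemma \ref{lem:far} give
\[
\pi(\Omega_0)\geqslant cL^{-a-2},\qquad\pi(A)\geqslant cL^{-a}\pi(\Omega_0)\geqslant cL^{-2a-2}.
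\]
The lazy kernel $(I+P)/2$ is also a worm chain. Its spectrum on mean zero functions lies in $[0,1-1/(2\trel)]$, so for the lazy chain
\[
\bbP_0(\omega_t\in A)\geqslant\pi(A)-e^{-t/(2\trel)}\sqrt{\pi(A)/\pi(\Omega_0)}.
\]
Apply \eqref{eq:sub} with $p=2a+3$ and $R=L/4$, and take $t=\lfloor R^{2+\varepsilon}\rfloor$. The left hand side is then at most $\pi(A)/2$, and therefore
\[
e^{-t/(2\trel)}\geqslant\tfrac12\sqrt{\pi(A)\pi(\Omega_0)}\geqslant cL^{-2a-2}.
\]
Thus $\trel\geqslant cL^{2+\varepsilon}/\log L$, which proves the theorem with $\varepsilon/2$ in place of $\varepsilon$.
\end{proof}

\section{The cost of a straight trace}\label{sec:verify}

It remains to prove Theorem \ref{thm:verify}. For the Ising model, a passing worm reverses the relative sign of the dual spins on its two sides. In the other models it changes the flux along a thin rectangle by one.

\subsection{The Ising model}

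Let $K\geqslant10$ be a constant, fixed in Lemma \ref{lem:bias} below. Take $M\geqslant8K$ and put $b=\ell/M$. By the choice of $\ell_0(M)$, we may assume that $b$ exceeds any given constant.

On $S$ choose $m=\lfloor M/(4K)\rfloor$ points $v_1,\dots,v_m$ with spacing $4Kb$, and let $\nu$ be a unit normal to $S$. Let $\Lambda_i$ be the box of faces whose centres are within sup-distance $Kb$ of $v_i$. Let $Q_i^\pm\subset\Lambda_i$ be the boxes of faces whose centres are within sup-distance $b/2$ of $v_i\pm3b\nu$. The $\Lambda_i$ are disjoint and lie in $D(S)$ together with their surrounding faces. The $Q_i^\pm$ lie outside the strip $|\zeta_S|\leqslant2b$.

If $n$ has no defect in $D(S)$, then in $D(S)$ it is the set of domain walls of a spin configuration on the faces, unique up to a global flip. Define
\[
f_i^\pm=\ic\{Q_i^\pm\text{ has a left-right crossing of plus spins}\}-\ic\{\text{it has one of minus spins}\},
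\]
where crossings are nearest neighbour paths. These functions are odd and increasing in the spins. The product $Y_i=f_i^+f_i^-$ is even, so it is a function of $n$. We set
\[
B(S)=\Big\{n:\ n\text{ has no defect in }D(S)\text{ and }\sum_{i=1}^mY_i\leqslant0\Big\}.
\]

We use the theorem of \cite{DHN11}: in the critical FK-Ising model, the crossing probability of a rectangle of bounded aspect ratio is bounded away from $0$ and $1$, uniformly in its size and in the boundary condition.

\begin{lemma}\label{lem:bias}
There are $K$ and $c_1>0$ such that, for large $b$, the critical Ising measure in $\Lambda_i$ with any boundary spins $\tau$ satisfies $\bbE^\tau[Y_i]\geqslant c_1$.
\end{lemma}

\begin{proof}
We drop the index $i$. Couple the plus measure with the wired FK measure $\phi$ in $\Lambda$. Let $\mathcal A$ be the event that the box of sup-radius $5b$ about $v$ is connected to the boundary. Let $\mathcal G$ be the event that a single cluster contains left-right and top-bottom crossings of both $Q^+$ and $Q^-$.

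By the crossing estimate and the FKG inequality, $\phi(\mathcal G)\geqslant2c_1$ for some $c_1>0$ independent of $K$ and of $\nu$. The same estimate, applied to dual circuits in dyadic annuli, gives $\phi(\mathcal A)\leqslant CK^{-c}$.

Condition on the FK configuration. On $\mathcal G$, both $f^+$ and $f^-$ equal the spin of the crossing cluster, so $Y=1$. On $\mathcal A^c$, they are odd increasing functions of independent uniform cluster signs. They then have mean zero, and $Y$ has non-negative mean by Harris' inequality. Consequently
\[
\bbE^+[Y]\geqslant\phi(\mathcal G)-\phi(\mathcal A),\qquad\bbE^+[f^\pm]\leqslant\phi(\mathcal A).
\]
A monotone coupling of the boundary conditions $-$, $\tau$ and $+$ gives
\[
|\bbE^\tau[Y]-\bbE^+[Y]|\leqslant\sum_\pm\big(\bbE^+[f^\pm]-\bbE^-[f^\pm]\big)\leqslant4\phi(\mathcal A).
\]
It suffices to choose $K$ so that $5\phi(\mathcal A)\leqslant c_1$.
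\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:verify} for the Ising model]
\emph{Property (i).} A path $\gamma$ that $M$-follows $S$ does not meet $Q_i^\pm$. A dual path from $Q_i^-$ to $Q_i^+$ that stays next to the normal through $v_i$ is crossed by $\gamma$ an odd number of times. Adding $[\gamma]$ therefore flips the spins of $Q_i^+$ relative to those of $Q_i^-$, and replaces each $Y_i$ by $-Y_i$. Hence $n$ or $n'$ lies in $B(S)$.

\emph{Property (ii).} The ratio $W(\calC_{xy})/Z$ is a spin correlation, so it is at most one. Normalise $W$ on $\calC_{xy}$ to a probability measure. Take one of the $km$ boxes attached to $S_1,\dots,S_k$, and condition on all edges that are not sides of its faces. The compatible configurations are obtained from each other by flipping spins in the box. Since $\sqrt2-1=e^{-2\beta_c}$, these spins form a critical Ising model with some boundary condition.

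The variables $Y$ of the other boxes are determined by the conditioning. By Lemma \ref{lem:bias}, each of the $km$ variables therefore has conditional mean at least $c_1$ given the others. On $B(S_1)\cap\dots\cap B(S_k)$ their sum is non-positive. By the Azuma--Hoeffding inequality this has probability at most $e^{-c_1^2km/2}$, and $m\geqslant M/(8K)$.
\end{proof}

\subsection{The XY and dimer models}

For a real antisymmetric function $\varphi$ on oriented edges, write $\langle n,\varphi\rangle=\sum_en(e)\varphi(e)$, counting each edge once. For the XY model, set $\calE(\varphi)=\sum_e\varphi(e)^2$.

For dimers we only consider $\varphi$ that vanish on vertical edges. The other edges form $L$ horizontal zigzag \emph{rows} of $2L$ edges each. Let $(\varphi_i)_{i\in\bbZ/2L\bbZ}$ be the successive values along a row, with edges oriented to the right. With $\nabla$ and $\Delta$ the first and second differences in $i$, set
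\begin{equation}\label{eq:E}
\calE(\varphi)=\sum_{\text{rows}}\sum_i\Big(\varphi_i^2+|\nabla\varphi_i|^{6/5}+L^{-1/2}|\nabla\varphi_i|+|\Delta\varphi_i|\Big).
\end{equation}

\begin{proposition}\label{prp:mgf}
In both models there is a constant $C$ such that, for all $x\neq y$ and all such $\varphi$ with $|\varphi|\leqslant1$,
\[
\sum_{n\in\calC_{xy}}W(n)e^{\langle n,\varphi\rangle}\leqslant CZe^{C\calE(\varphi)}.
\]
\end{proposition}

We first show how this is used, and prove it in Section \ref{sec:mgf}.

\begin{proof}[Proof of Theorem \ref{thm:verify} for the XY and dimer models]
Let $M\geqslant100$ and $\ell\geqslant M$. The models are invariant under rotation about a vertex by $90^\circ$ and by $120^\circ$ respectively. For each $S$, fix a power of this rotation after which $S$ makes an angle of at most $45^\circ$ with the horizontal. Let $h$ be the horizontal coordinate in that frame, centred at the midpoint of $S$.

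Fix smooth functions $\chi,\Theta:\bbR\to[0,1]$. We take $\chi=1$ on $[-1,1]$ and $\chi=0$ off $[-2,2]$, and $\Theta=0$ on $(-\infty,-\frac14]$ and $\Theta=1$ on $[\frac14,\infty)$. In the plane, define
\[
\varphi_S(u,v)=\chi\Big(\frac M\ell\,\zeta_S\Big(\frac{u+v}2\Big)\Big)\Big[\Theta\Big(\frac{h(v)}\ell\Big)-\Theta\Big(\frac{h(u)}\ell\Big)\Big].
\]
This vanishes on vertical edges. It also vanishes unless the midpoint of the edge satisfies $|\xi_S|\leqslant\ell/2$ and $|\zeta_S|\leqslant2\ell/M$. It therefore defines a function on the torus, supported well inside $D(S)$. We set
\[
B(S)=\{n:|\langle n,\varphi_S\rangle|\geqslant1/2\}.
\]

\emph{Property (i).} If $\gamma$ $M$-follows $S$, then the factor $\chi$ equals one along $\gamma$, and $\Theta(h/\ell)$ takes the values $0$ and $1$ at its two ends. The sum along $\gamma$ telescopes, so $|\langle n'-n,\varphi_S\rangle|=1$. Hence $n$ or $n'$ lies in $B(S)$.

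\emph{Property (ii).} The function $\varphi_S$ is $O(1/\ell)$ and is supported on $O(\ell^2/M)$ edges. Thus $\sum_e\varphi_S(e)^2\leqslant C/M$, with $C$ independent of $M$. For dimers we also have $|\nabla\varphi_S|\leqslant CM\ell^{-2}$ and $|\Delta\varphi_S|\leqslant CM^2\ell^{-3}$, because the edge midpoints of a row are equally spaced on a horizontal line. For $0\leqslant\theta\leqslant M$, the last three terms of \eqref{eq:E} therefore contribute at most $C(M)(\ell^{-2/5}+L^{-1/2}+\ell^{-1})$ to $\calE(\theta\varphi_S)$. Since $L\geqslant\ell\geqslant\ell_0(M)$, a large $\ell_0(M)$ ensures in both models that
\[
|\theta\varphi_S|\leqslant1,\qquad\calE(\theta\varphi_S)\leqslant C\theta^2/M+1.
\]

Among $S_1,\dots,S_k$, choose $k'\geqslant k/3$ segments that share the same rotation. If $n$ belongs to all the corresponding sets $B(S_i)$, then $\langle n,\varphi\rangle\geqslant\theta k'/2$ for one of the $2^{k'}$ functions $\varphi=\theta\sum_i\pm\varphi_{S_i}$. The summands have well separated supports, so their contributions to $\calE$ add up. By Proposition \ref{prp:mgf} and Markov's inequality, the weight in (ii) is at most
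\[
CZ\,2^{k'}\exp\Big(k'\big(-\theta/2+C\theta^2/M+C\big)\Big).
\]
We take $\theta$ to be a small constant times $M$, and then $M_0$ large.
\end{proof}

\subsection{Exponential moments of the flux}\label{sec:mgf}

For the XY model, Proposition \ref{prp:mgf} is the estimate of McBryan and Spencer \cite{MS77}, written in terms of currents.

\begin{proof}[Proof of Proposition \ref{prp:mgf} for the XY model]
Recall that $\sum_mI_m(\beta)e^{ms}=e^{\beta\cosh s}$ for complex $s$. The sum over currents with divergence $\delta_x-\delta_y$ is therefore the average, over independent uniform angles $(\vartheta_u)$, of
\[
e^{-\mathrm i(\vartheta_x-\vartheta_y)}\prod_{e=(u,v)}\exp\Big(\beta\cosh\big(\varphi(e)+\mathrm i(\vartheta_u-\vartheta_v)\big)\Big).
\]
The factor of an edge has modulus
\[
e^{\beta\cosh\varphi(e)\cos(\vartheta_u-\vartheta_v)}\leqslant e^{\beta\varphi(e)^2}e^{\beta\cos(\vartheta_u-\vartheta_v)}.
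\]
The average is thus at most $Ze^{\beta\calE(\varphi)}$. The same holds with $x$ and $y$ exchanged.
\end{proof}

For dimers we apply H\"older's inequality to transfer matrices. This removes the defects and leaves an estimate in one dimension.

Let $J^\pm$ be the cyclic shift $e_j\mapsto e_{j+1}$ on $\mathbb C^{\bbZ/L\bbZ}$, with the entry from $L-1$ to $0$ multiplied by $\pm1$. Put $m_\circ^\pm=I+J^\pm$. This matrix is normal. Its eigenvalues are $1+e^{\mathrm i\kappa}$, where $\kappa$ runs through $L$ equally spaced angles, and its normalised eigenvectors have entries of modulus $L^{-1/2}$. We need the following lemma, proved in Appendix \ref{app:trace}.

\begin{lemma}\label{lem:trace}
Let $H_\circ=(m_\circ^\pm)^*m_\circ^\pm$, let $V$ be Hermitian and let $E\in\bbR$. With $\Pi=\ic\{H_\circ>E\}$ and $v_j=\|Ve_j\|$,
\[
\big|\Tr(H_\circ+V-E)_+-\Tr(H_\circ-E)_+\big|\leqslant|\Tr\Pi V|+C\sum_j\big(v_j^{6/5}+L^{-1/2}v_j\big),
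\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prp:mgf} for dimers]
\emph{Transfer matrices.} Label the black and white vertices of row $t$ by $\mathsf b(j,t)$ and $\mathsf w(j,t)$, with $j,t\in\bbZ/L\bbZ$. The neighbours of $\mathsf b(j,t)$ are $\mathsf w(j,t)$ on the left, $\mathsf w(j+1,t)$ on the right, and $\mathsf w(j,t-1)$ vertically. The first two of these edges have indices $2j$ and $2j+1$ in the row. Using the values of $\varphi$ in row $t$, define
\[
m_t^\pm e_j=e^{-\varphi_{2j}}e_j+e^{\varphi_{2j+1}}J^\pm e_j.
\]

For a perfect matching, let $X_t$ be the set of $j$ for which the edge $\mathsf b(j,t)\mathsf w(j,t-1)$ is empty. The dimers in row $t$ form a bijection $X_t\to X_{t+1}$ that sends each $j$ to $j$ or $j+1$. Let $\mathsf T_t(X_{t+1},X_t)$ be the total weight of these bijections, including the factors from $e^{\langle n,\varphi\rangle}$.

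Such a bijection preserves the order, unless it sends $L-1$ to $0$. In that case its sign is $(-1)^{N-1}$, where $N=|X_t|$. On sets of size $N$, the matrix $\mathsf T_t$ is therefore the exterior power $\bigwedge^Nm_t^+$ for odd $N$ and $\bigwedge^Nm_t^-$ for even $N$. Its Schatten norm of order $L$ satisfies
\[
\|\mathsf T_t\|_L^L\leqslant\sum_\pm\det\big(I+|m_t^\pm|^L\big).
\]

A defect at $\mathsf b(j,t)$ deletes $j$ from the set just before row $t$, and a defect at $\mathsf w(j,t)$ inserts $j$ just after row $t$. Both operations are partial isometries. The sum over $\calC_{xy}$ is the trace of $\mathsf T_L\cdots\mathsf T_1$ with these two operators inserted. H\"older's inequality for Schatten norms gives
\begin{equation}\label{eq:holder}
\sum_{n\in\calC_{xy}}e^{\langle n,\varphi\rangle}\leqslant\prod_{t=1}^L\Big(\sum_\pm\det\big(I+|m_t^\pm|^L\big)\Big)^{1/L}.
\end{equation}

\emph{Comparison with $Z$.} Let $|s|=1$. We have
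\[
\det\big(I+s(m_\circ^\pm)^L\big)=\sum_Ns^N\Tr\big({\textstyle\bigwedge^N}m_\circ^\pm\big)^L,
\]
and the right hand side counts perfect matchings with phases. Its modulus is thus at most $Z$. Averaging its logarithm over $s$, Jensen's formula gives
\[
\prod_\kappa\max\big(1,|1+e^{\mathrm i\kappa}|^L\big)\leqslant Z.
\]
Now $\big|\log|1+e^{\mathrm i\kappa}|\big|$ is at least a constant times the distance from $\kappa$ to $\{\pm2\pi/3\}$, and the angles $\kappa$ have spacing $2\pi/L$. Hence
\begin{equation}\label{eq:Z}
\det\big(I+|m_\circ^\pm|^L\big)\leqslant Z\prod_\kappa\Big(1+e^{-L|\log|1+e^{\mathrm i\kappa}||}\Big)\leqslant CZ.
\end{equation}

\emph{A single row.} Fix $t$ and a sign, and put $H=(m_t^\pm)^*m_t^\pm$. Then
\[
\frac1L\log\det\big(I+|m_t^\pm|^L\big)=\Tr f(H),\qquad f(u):=\frac1L\log\big(1+u_+^{L/2}\big).
\]
For $u>0$ we have $f'(u)=\frac12(u+u^{1-L/2})^{-1}$, which is unimodal and at most $\frac12$. It follows that
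\begin{equation}\label{eq:f}
f(u)=\int_0^\infty f''(E)(u-E)_+\,\dd E,\qquad\int_0^\infty|f''(E)|\,\dd E\leqslant1.
\end{equation}

The matrix $H$ is cyclically tridiagonal. Up to the corner sign, its entries are
\[
H(j,j)=e^{-2\varphi_{2j}}+e^{2\varphi_{2j+1}},\qquad H(j,j+1)=e^{\varphi_{2j+1}-\varphi_{2j+2}}.
\]
Let $V$ be the part that is linear in $\varphi$. Again up to the corner sign,
\[
V(j,j)=2(\varphi_{2j+1}-\varphi_{2j}),\qquad V(j,j+1)=\varphi_{2j+1}-\varphi_{2j+2}.
\]
The trace norm of $H-H_\circ-V$ is at most $C\sum_i\varphi_i^2$. Since $f$ is Lipschitz, Lidskii's inequality bounds $|\Tr f(H)-\Tr f(H_\circ+V)|$ by the same quantity.

Every spectral projection $\Pi$ of $H_\circ$ is a function of $J^\pm$. The matrices $\Pi$ and $\Pi J^\pm$ therefore have constant diagonals, of modulus at most one, and
\[
|\Tr\Pi V|\leqslant4\Big|\sum_i(-1)^i\varphi_i\Big|=\Big|\sum_i(-1)^i\Delta\varphi_i\Big|\leqslant\sum_i|\Delta\varphi_i|.
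\]
Also, $\|Ve_j\|$ is at most twice the sum of three neighbouring values of $|\nabla\varphi|$. Lemma \ref{lem:trace} and \eqref{eq:f} now show that
\[
\Tr f(H)\leqslant\Tr f(H_\circ)+C\calE_t,
\]
where $\calE_t$ is the contribution of row $t$ to \eqref{eq:E}. By \eqref{eq:Z}, the $t$-th factor in \eqref{eq:holder} is at most $(CZ)^{1/L}e^{C\calE_t}$. Taking the product over $t$ completes the proof.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:far}}\label{app:far}

\begin{proof}
By translation invariance, it suffices to show for one vertex $x$ that
\begin{equation}\label{eq:far}
\sum_{y:\,|y-x|\geqslant L/4}W(\calC_{xy})\geqslant cZ.
\end{equation}

\emph{The Ising and XY models.} We use Lieb's criterion \cite{Lie80}, valid for the XY model by \cite{Riv80}. It states that the two-point function decays exponentially if, for some box $[-m,m]^2$ with free boundary conditions, the correlations between the origin and the boundary vertices sum to less than one.

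This condition is open in $\beta$. The sum is therefore at least one for every $m$ at the Ising critical point, and also for $\beta\geqslant\beta_{\rm BKT}$ in the XY model. Take $m=\lceil L/4\rceil$. By the Griffiths--Ginibre inequalities \cite{Gin70}, correlations on the torus dominate those in the box. Since $W(\calC_{xy})/Z$ is at least the torus correlation, \eqref{eq:far} follows.

\emph{Dimers.} By Kasteleyn's formula for the torus (see \cite{KOS06}), $Z$ is a combination of four determinants with coefficients $\pm\frac12$. The four matrices are the black-white adjacency matrix, with or without sign changes along each of two non-contractible seams. One of them, say $\mathsf K$, has $|\det\mathsf K|\geqslant Z/2$. A cofactor of $\mathsf K$ counts matchings with two defects, with signs. For white $x$ and black $y$ this gives
\[
|\mathsf K^{-1}(x,y)|\leqslant2W(\calC_{xy})/Z.
\]
Moving a seam only multiplies rows and columns by signs. We may thus assume that the seams avoid the disc of radius $L/4+2$ about $x$.

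In local coordinates, put $\psi(\mathsf w(j,t))=e^{2\pi\mathrm i(j+t)/3}$ for white vertices within distance $L/4+1$ of $x$, and $\psi=0$ elsewhere. The three values of this exponential around a black vertex sum to zero. Hence $\mathsf K\psi$ vanishes within distance $L/4$ of $x$, and $|\mathsf K\psi|\leqslant3$ everywhere. We conclude that
\[
1=|\psi(x)|=\Big|\sum_y\mathsf K^{-1}(x,y)\,\mathsf K\psi(y)\Big|\leqslant\frac6Z\sum_{y:\,|y-x|\geqslant L/4}W(\calC_{xy}).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:trace}}\label{app:trace}

The lemma is a crude lattice version of the Lieb--Thirring inequality at positive density \cite{FLLS13}. We use the layer cake method of Rumin \cite{Rum11}.

\begin{proof}
Put $G=H_\circ-E$, $\Gamma=\ic\{G+V>0\}$ and $Q=\Gamma-\Pi$. Since $\Gamma$ and $\Pi$ are projections, $\Pi Q^2\Pi=-\Pi Q\Pi$ and $(I-\Pi)Q^2(I-\Pi)=(I-\Pi)Q(I-\Pi)$. Hence $\Tr GQ=-\Tr|G|Q^2$, and
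\begin{equation}\label{eq:var}
0\leqslant\Tr(G+V)_+-\Tr G_+-\Tr\Pi V=\Tr VQ-\Tr|G|Q^2.
\end{equation}
The inequality on the left holds because $\Tr(G+V)_+\geqslant\Tr\Pi(G+V)$.

Let $q_j=\|Qe_j\|$, so that $\Tr VQ\leqslant\sum_jv_jq_j$. For $\delta>0$ let $P_\delta=\ic\{|G|\leqslant\delta\}$. Then $\|P_\delta e_j\|^2$ is the fraction of the eigenvalues $2+2\cos\kappa$ that lie within $\delta$ of $E$. This fraction is at most $C(\delta^{1/2}+L^{-1})$, uniformly in $E$. As $\|Q\|\leqslant1$,
\begin{align*}
\Tr|G|Q^2&=\sum_j\int_0^\infty\|Q(I-P_\delta)e_j\|^2\,\dd\delta\\
&\geqslant\sum_j\int_0^\infty\big(q_j-CL^{-1/2}-C\delta^{1/4}\big)_+^2\,\dd\delta
=c\sum_j\big(q_j-CL^{-1/2}\big)_+^6.
\end{align*}
By Young's inequality,
\[
v_jq_j-c\big(q_j-CL^{-1/2}\big)_+^6\leqslant Cv_j^{6/5}+CL^{-1/2}v_j.
\]
We sum over $j$ and insert the result in \eqref{eq:var}.
\end{proof}

\end{document}
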